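\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Imm}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\Large Localized Seven-Branes and Complete Flavored Throats in F-Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the existence of supersymmetric type IIB backgrounds with three-form flux and localized flavor seven-branes, in which the backreaction of the branes is included exactly. The solutions are defined at all radii. Their axion-dilaton is that of an elliptic fibration with six movable seven-branes, and there is no Landau pole. One family deforms the O7 orientifold of the Klebanov-Strassler solution by arbitrary quark masses; its flux periods can be chosen freely, so they can be quantized. In a second family the internal space is the deformed conifold itself, up to four D7-branes lie on a deformation of Ouyang's embedding, and the geometry is asymptotically $AdS_5$. In that family we prescribe the flux through the tip but do not quantize the other periods. The solutions are obtained from a priori estimates and are not in closed form.
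\end{abstract}

\section{Introduction}

Quarks enter the gauge/string correspondence through D7-branes that extend along the holographic direction \cite{KK}. To see the effect of quark loops one must solve for the fields that these branes source. This is hard for two reasons. The branes break most of the symmetry of the background, and their dilaton runs logarithmically until it diverges at a finite radius.

For the cascading theory on the conifold \cite{KT,KS} the problem was taken up by Ouyang \cite{Ouyang}, who placed $K$ D7-branes at $z_1=0$ and found the fluxes and warp factor to first order in $g_sK$. That solution shows how quarks change the rate of the cascade. It keeps the conifold metric fixed and holds in an intermediate range of radii, and a globally defined F-theory solution was left as an open problem. The metric of a localized brane was studied at the linearized level in \cite{BLPV}. Solutions exact in $g_sK$ were later found by smearing the branes over the angles \cite{BCCNR,Benini,BCPR,BD}, but these still end at a Landau pole. An O7-plane was treated in a similar spirit in \cite{Aramini}, and an approximate ultraviolet completion was proposed in \cite{Chen}. Localized solutions are known for parallel branes in flat space and on $\mathcal N=2$ orbifolds, where the unwarped metric is a product \cite{GSVY,AFM,GP,Bertolini}. On the conifold one is known when the D7-branes lie on top of an O7-plane, so that the dilaton is constant \cite{NSW}.

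Here we construct solutions on the conifold in which the seven-branes are localized and separated, the dilaton varies, and nothing is expanded in $g_s$ or in the radius. The metric, the three-form flux and the warp factor all respond fully to the branes. As far as we know these are the first such solutions, and they supply the global F-theory background asked for in \cite{Ouyang}. The price is that the total seven-brane charge is fixed to be that of an O7-plane with four D7-branes. We work throughout in two-derivative supergravity.

The paper is arranged as follows. Section 2 describes the two geometries. In Section 3 we add the seven-branes, state the result, and construct the metric. In Section 4 we construct the three-form flux and the warp factor. Section 5 lists what remains open.

\section{Two Conifold Geometries}

Let $B$ be the internal space, $\Omega$ its nowhere vanishing holomorphic three-form, and $u$ a holomorphic function whose level sets will carry the seven-branes. Family A is
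\begin{equation}
B=\mathbb C^3,\qquad u=\epsilon^2-w_1^2-w_2^2-w_3^2,\qquad \epsilon\ne0 .
\end{equation}
Writing $u=w_4^2$ shows that $B$ is the quotient of the deformed conifold by $w_4\to-w_4$. The level sets of $u$ are the pairs of embeddings $w_4=\pm m$ of \cite{Kuperstein}. Family B is
\begin{equation}
B=\Big\{\sum_{j=1}^4w_j^2=\epsilon^2\Big\},\qquad u=z_1-\sum_{j=2}^4\lambda_jw_j^2,\qquad z_1=w_1+iw_2 ,
\end{equation}
with $\epsilon>0$ and distinct $\lambda_j>0$. For small $\lambda_j$, the level sets of $u$ near the tip approach the embeddings $z_1=\text{const}$ of \cite{Ouyang}.

We write $dd^c=\frac i2\partial\bar\partial$ and $J_E=dd^c|w|^2$. The letters $c,C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$.

Let $u_0$ be the quadratic part of $u$, and set $\epsilon=0$. The double cover $v^2=u_0(w)$ is a cone $\mathcal C$, smooth away from its apex. In family A it is the conifold. In family B it is the cone over a smooth quartic del Pezzo surface. This surface has a K\"ahler-Einstein metric \cite{Tian}, which is unique because the automorphism group is finite \cite{BM}. In both cases, therefore, $\mathcal C$ has a Ricci-flat cone metric $dd^cr^2$ invariant under $v\to-v$. We normalize $\Omega$ so that
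\begin{equation}
(dd^cr^2)^3=\frac{|\Omega|^2}{|u_0|}.
\label{cone}
\end{equation}
Scaling gives $r^2\asymp|w|^{2-2\gamma}$, with $\gamma=\frac13$ in family A and $\gamma=\frac23$ in family B. The base of $\mathcal C/\mathbb Z_2$ will be called $L$.

Smoothness of $\mathcal C$ implies $|\partial u|_E\asymp|w|$ wherever $|w|$ is large and $|u|/|w|^2$ is small. Hence $u$ has finitely many critical values and is a locally trivial fibration over the other values.

We need one more fact. A smooth even function of $v$ is a smooth function of $v^2,\bar v^2,|v|^2$ \cite{Schwarz}. Extend $r^2$ off the cone as an even homogeneous function and substitute $v^2=u_0(w)$. This gives
\begin{equation}
r^2=\RR(w,|u_0|),
\end{equation}
where $\RR(w,\sigma)$ is smooth for $w\ne0$, \emph{including at $\sigma=0$}, and homogeneous under $(w,\sigma)\to(\lambda w,\lambda^2\sigma)$. In family A, $\RR\propto(|w|^2+\sigma)^{2/3}$. On $B$ we define the radius at large $|w|$ by $r^2=\RR(w,|u|)$. A \emph{shell} is the region between $r$ and $2r$.

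\section{Backreacting Flavor Branes}

We take $\tau$ to be the modulus of the curve
\begin{equation}
y^2=x^3+f(u)x+g(u),\qquad \deg f\le2,\quad \deg g\le3,\quad \deg(4f^3+27g^2)=6 .
\label{curve}
\end{equation}
This is the curve that describes the splitting of an O7-plane with four D7-branes \cite{Sen}. At infinity $\tau$ tends to a constant $\tau_0$, and the monodromy is $-1$. We assume that the distinct zeros $u_1,\dots,u_n$ of the discriminant are fibers of type $I_k$, that is, stacks of mutually local branes, and that they are regular values of $u$. In family B we also require $|u_i|>\epsilon+\epsilon^2\max\lambda_j$, so that the branes miss the three-sphere at the tip. Let $D\subset B$ be the union of the branes, and $B^\circ=B\setminus D$.

At weak coupling $\tau\simeq\tau_0+\frac1{2\pi i}\sum_{i=1}^4\log(1-m_i^2/u)$, so we interpret family A as the cascading $Sp\times Sp$ theory of \cite{NSW} with quark masses $m_i$. In family B we may place a stack of $K\le4$ D7-branes near the tip and the other branes far away. Near the stack $\tau$ is $\frac K{2\pi i}\log(u-u_1)$ plus a holomorphic function, as in \cite{Ouyang}.

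Let $a(u)$ be the area of the torus (\ref{curve}) measured with $dx/y$, normalized so that $|u|a\to1$ at infinity. Locally $a$ is $\Imm\tau$ times the squared modulus of a holomorphic period. It follows that $\log a$ is superharmonic and that $a\asymp-\log|u-u_i|$ near a brane. At large $u$, both $|u|a$ and $\tau$ are real-analytic in $1/u$.

We use the Einstein frame, set $4\pi^2\alpha'=1$, and write
\begin{equation}
ds^2=h^{-1/2}dx_\mu dx^\mu+h^{1/2}ds_6^2,\qquad \tilde F_5=(1+*)\,dh^{-1}\wedge d^4x .
\end{equation}
By \cite{GP,GKP}, this is a supersymmetric solution if $ds_6^2$ is K\"ahler with K\"ahler form $J$, the form $G_3=F_3-\tau H_3$ is primitive of type $(2,1)$, and
\begin{eqnarray}
J^3&=&\mu\equiv a\,|\Omega|^2, \label{MA}\\
dF_3&=&dH_3=0, \label{bianchi}\\
-\nabla^2h&=&\varrho\equiv\frac{G_{mnp}\bar G^{mnp}}{12\,\Imm\tau}. \label{warp}
\end{eqnarray}
Equation (\ref{MA}) implies the Einstein equation $R_{i\bar j}=-\partial_i\partial_{\bar j}\log\Imm\tau$.

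\medskip\noindent\textbf{Result.} \emph{In either family, for every curve as above and every real pair $(M,M')\neq(0,0)$, these equations have a solution that is smooth on $B^\circ$ and has the following properties.}
\begin{enumerate}
\item \emph{$J=dd^c\KK$ with $\KK=r^2+O(r^{-1/2})$, and on all of $B^\circ$
\begin{equation}
J\asymp(1+|w|^2)^{-\gamma}\Big(J_E+\frac a4\,dd^c|u|^2\Big).
\label{equiv}
\end{equation}
Thus the space is complete once the branes are included. Transverse to each brane the metric is equivalent to that of the cosmic string of \cite{GSVY}.}
\item \emph{The flux has locally finite action and no five-brane sources. The periods of $(F_3,H_3)$ are $(M,M')$ on the three-sphere at infinity in family A, and on the three-sphere at the tip in family B. In family A there are $n-2$ further periods, and they may be given any values.}
\item \emph{The warp factor is positive. In any region $|u|\ge c|w|^2$,
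\begin{equation}
h=\frac{N(r)}{4\,\mathrm{Vol}(L)\,r^4}\,\big(1+o(1)\big)\qquad(r\to\infty),
\label{hasym}
\end{equation}
where $N(r)$ is the five-form flux. In family B, $N(r)$ tends to a positive constant. In family A,
\begin{equation}
N(r)=\frac3{4\pi}\frac{|M-\tau_0M'|^2}{\Imm\tau_0}\log r+O\big(\sqrt{\log r}\,\big).
\label{Nasym}
\end{equation}}
\end{enumerate}
The rest of this section proves the first statement.

\subsection{An Approximate K\"ahler Potential}

We first smooth the branes. Let $\phi_\delta$ be a smooth, concave, nondecreasing function that is the identity below $1/\delta$ and constant above $1/\delta+1$. Put $\log a_\delta=\phi_\delta(\log a)$. Then $a_\delta\le a$ is smooth, $\log a_\delta$ is still superharmonic, and $a_\delta=a$ outside small discs around the $u_i$. Until the end of this section $a$ means $a_\delta$, and all constants $c,C$ are independent of $\delta$.

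Next we find a potential $\Sigma(u)$ with $4\partial_u\partial_{\bar u}\Sigma=a$. Choose $u_*$ so that $a-|u-u_*|^{-1}=O(|u|^{-3})$, set $\Sigma_*=(1+|u-u_*|^2)^{1/2}$, and let
\begin{equation}
\Sigma=\Sigma_*+\frac1{2\pi}\int d^2u'\,\log|u-u'|\,\big(a-4\partial\bar\partial\Sigma_*\big)(u')+\text{const},
\end{equation}
with the constant chosen so that $\Sigma\ge1$. The density in the integral is $O(|u'|^{-3})$ and has at worst logarithmic peaks. So $p=2\partial_u\Sigma$ is bounded and equals $\bar u/|u|+O(1/|u|)$ at large $u$. On the whole plane, then,
\begin{equation}
\Sigma=|u|+O(\log(2+|u|)),\qquad \Big(\frac1a,\ \frac pa,\ \frac{|p|^2}a\Big)=\big(|u|,\ \bar u,\ |u|\big)+O(1).
\label{sigma}
\end{equation}

Our approximate solution is obtained by replacing $|u|$ with $\Sigma$ in the potential of the cone. Define
\begin{equation}
t=\RR(w,\Sigma),\qquad s=|w|^2+\Sigma,\qquad J_0=s^{-\gamma}dd^cs .
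\end{equation}
Here $t$ is defined for large $|w|$, and $J_0$ is equivalent to the right side of (\ref{equiv}). We claim that for large $t$, with $\EE=t^{-3/2}\log t$,
\begin{equation}
(dd^ct)^3=\mu\,(1+O(\EE)),\qquad |\partial t|^2_{dd^ct}=t\,(1+O(\EE)),\qquad dd^ct\asymp J_0 .
\label{model}
\end{equation}
The important point is that these estimates hold uniformly up to the branes.

To prove them, rescale so that the point of interest has $|w|=1$. The rescaled $B$ and $u$ differ from those of the cone by $O(r^{-3})$ in both families. By the chain rule,
\begin{eqnarray}
\partial\bar\partial t&=&\partial_w\bar\partial_w\RR+\frac p2\,du\wedge\bar\partial_w\RR_\sigma+\frac{\bar p}2\,\partial_w\RR_\sigma\wedge d\bar u\nonumber\\
&&+\,\frac14\big(|p|^2\RR_{\sigma\sigma}+a\RR_\sigma\big)\,du\wedge d\bar u .
\label{chain}
\end{eqnarray}
Every $p$ comes with $du$, every $\bar p$ with $d\bar u$, and every $a$ with both. The same holds in $\partial t$ and $\bar\partial t$. Consequently $(dd^ct)^3/\mu$ and $i\partial t\wedge\bar\partial t\wedge(dd^ct)^2/\mu$ are linear combinations of $1$, $1/a$, $p/a$, $\bar p/a$ and $|p|^2/a$, with coefficients smooth in $(w,\Sigma)$. By (\ref{sigma}), all of these arguments differ from their values on the cone by $O(\EE)$ after rescaling. The first two estimates now follow from (\ref{cone}) and the cone identity $|\partial r^2|^2=r^2$.

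For the third, consider first the region where the rescaled $|u|$ is small. There the rescaled $a$ is large. Positivity of the cone metric at $v=0$ says that $\RR_\sigma>0$ and that $\partial_w\bar\partial_w\RR$ is positive on $\ker du$. Hence (\ref{chain}) is equivalent to $dd^cs$. In the remaining region (\ref{chain}) converges to the cone metric. This proves (\ref{model}).

In family A the first two estimates can also be read off from a closed formula. With $X=|w|^2$ and $q=\epsilon^2-u$, any function $\psi(s)$ has
\[
\det\partial_i\partial_{\bar j}\psi=\psi'^2\Big\{\psi'(1+aX)+\psi''\big[X(1+|p|^2)-2\,\mathrm{Re}(pq)+a(X^2-|q|^2)\big]\Big\},
\]
which reduces to $a\psi'^2(s\psi'+s^2\psi'')$ on the cone.

We will use two consequences. First, for any function $\psi(t)$,
\begin{equation}
(dd^c\psi)^3=\mu\,\psi'^2\Big[\psi'+t\psi''+O(\EE)\big(|\psi'|+t|\psi''|\big)\Big].
\label{radial}
\end{equation}
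Second, $J_0^3\asymp\mu$ everywhere. At large radius this follows from (\ref{model}). On compact sets it follows from $(dd^cs)^3=(1+\frac a4|\partial u|_E^2)J_E^3$, since $du\ne0$ on $D$.

\subsection{Bounds on the Potential}

For an upper barrier, take $\psi_+=t+4t_1^{5/4}t^{-1/4}$, whose minimum is at $t=t_1$. With $\theta=(t_1/t)^{5/4}\le1$,
\[
\psi_+'^2(\psi_+'+t\psi_+'')=(1-\theta)^2(1+\theta/4)\le1-\theta .
\]
If $t_1$ is large, $\theta$ dominates $C\EE$ for all $t\ge t_1$. Then (\ref{radial}) gives $(dd^c\psi_+)^3<\mu$ there. Let $\KK_+$ be $\psi_+(t)$ for $t\ge t_1$, and the constant $\psi_+(t_1)$ further in.

For a lower barrier, define $\psi_-$ by $\psi_-'=(1+At^{-5/4})^{1/3}$ and $\psi_--t\to0$ at infinity. Here $-\frac5{12}\le t\psi_-''/\psi_-'\le0$, so
\[
dd^c\psi_-\ge cJ_0,\qquad (dd^c\psi_-)^3=\mu\Big(1+\frac7{12}At^{-5/4}\Big)(1+O(\EE))>\mu .
\]
Both hold for $t\ge t_0$, with $t_0$ independent of $A\ge1$. Choose $k$ so that $(k\,dd^cs)^3>\mu$ on the compact region inside $t=2t_0$. Then choose $A$ so that $\psi_-(2t_0)-\psi_-(t_0)$ exceeds the maximum of $ks$ on that region. Let $\KK_-$ be $ks+\psi_-(t_0)$ inside $t=t_0$, $\psi_-(t)$ outside $t=2t_0$, and the larger of the two in between. Near any point, $\KK_-$ is the maximum of smooth functions $\varphi$ with
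\begin{equation}
dd^c\varphi\ge cJ_0,\qquad (dd^c\varphi)^3>\mu .
\label{branch}
\end{equation}
Both barriers are $t+O(t^{-1/4})$.

Now let $B_R=B\cap\{|w|\le R\}$ with $R$ large, and solve
\begin{equation}
(dd^c\KK)^3=\mu\ \text{ in }B_R,\qquad \KK=\KK_+\ \text{ on }\partial B_R .
\end{equation}
On a compact complex manifold with boundary, this problem has a smooth strictly plurisubharmonic solution whenever the data are smooth, $\mu>0$, and there is a smooth strictly plurisubharmonic subsolution with the same boundary values \cite[Theorem 1.1]{GL}. Let $\tilde\KK$ be a fixed smooth function on $B$ that equals $\KK_+$ at large radius. A subsolution is
\begin{equation}
\tilde\KK+P\,(|w|^2-R^2).
\label{sub}
\end{equation}
Here and below $P$ denotes a large quantity that is bounded, for fixed $\delta$, by a polynomial in $R$.

Suppose $\KK-\KK_+$ had an interior maximum. There we would have either $dd^c\KK\le0$ or $0<dd^c\KK\le dd^c\psi_+$, and both contradict the equation. An interior minimum of $\KK-\KK_-$ similarly contradicts (\ref{branch}). Hence
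\begin{equation}
\KK_-\le\KK\le\KK_+ .
\label{C0}
\end{equation}

\subsection{Bounds on the Metric}

Write $J=dd^c\KK$, $\Box=\tr_J\,dd^c$, and
\begin{equation}
T=\Box s=\sum_j|\partial w_j|^2+\frac a4|\partial u|^2 .
\end{equation}
We first show that $T\le P$ on $\partial B_R$, adapting the boundary argument of \cite{CKNS}.

The group $U(3)$ in family A, or $SO(4)$ in family B, acts holomorphically, preserves $|\Omega|^2$, and is transitive on $\partial B_R$. Let $V$ be a generator, and set $\phi=\KK-\tilde\KK$. Differentiating the equation gives $\Box V\KK=V\log a$. The arithmetic-geometric mean inequality gives $\Box|w|^2\ge1/P$, so $|\Box V\phi|\le P\,\Box|w|^2$. Since $V\phi$ vanishes on the boundary, the maximum principle gives $|V\phi|\le P(R^2-|w|^2)$. Thus the mixed normal-tangential second derivatives of $\phi$ are bounded by $P$.

By (\ref{C0}) and comparison with (\ref{sub}), the outward derivative of $\phi$ lies between $0$ and $P$. On the complex tangent space of the boundary, $dd^c\phi$ is this derivative times the Levi form. Relative to $J_E$, the tangential block of $J$ therefore lies between $1/P$ and $P$, the mixed entries are at most $P$, and the determinant is at least $1/P$. Inverting the matrix gives $T\le P$.

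The interior bound rests on a cancellation. By (\ref{MA}) the Ricci tensor is $R_{i\bar j}=\kappa\,u_i\bar u_{\bar j}$, where $\kappa=-\partial_u\partial_{\bar u}\log a\ge0$. For a holomorphic function $z$, the Bochner formula gives $\Box\log|\partial z|^2\ge\mathrm{Ric}(\partial z,\bar\partial\bar z)/|\partial z|^2$. Hence
\begin{equation}
\Box\log|\partial w_j|^2\ge0,\qquad \Box\log|\partial u|^2\ge\kappa|\partial u|^2=-\Box\log a .
\end{equation}
Each term of $T$ thus has a subharmonic logarithm, and so $\Box\log T\ge0$. The curvature of the branes, which is unbounded as $\delta\to0$, has dropped out. (Inequalities of this Chern-Lu type were applied to metrics with cone singularities in \cite{JMR}.)

For $0<\eta\le1$ and a constant $\Lambda$, consider
\begin{equation}
Q=\log\tr_JJ_0-\Lambda(\KK-\KK_-)-\eta\KK ,\qquad \tr_JJ_0=s^{-\gamma}T .
\end{equation}
At an interior maximum we may replace $\KK_-$ by the smooth function $\varphi$ that attains it there. Using $\Box\KK=3$, $\Box\log s\le T/s\le\tr_JJ_0$ and (\ref{branch}), we find
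\[
0\ge\Box Q\ge(c\Lambda-\gamma)\,\tr_JJ_0-3\Lambda-3 .
\]
Fix $\Lambda$ so that $c\Lambda\ge2$. Then $Q\le C$ at such a maximum. On the boundary $Q\le\log P-\eta\KK$, which is negative for large $R$ because $\KK$ grows like a power of $R$. Since $\KK-\KK_-\le C$, we conclude that $\tr_JJ_0\le Ce^{\eta\KK}$ once $R$ is large enough.

This is a lower bound on $J$, and $J^3=\mu\asymp J_0^3$ turns it into an upper bound as well. A solution of the Monge-Amp\`ere equation with smooth positive density and two-sided bounds on $dd^c\KK$ obeys interior $C^{2,\alpha}$ estimates \cite{Wang}, and hence estimates of all orders. We may therefore send $R\to\infty$ along a subsequence, and then $\eta\to0$. We obtain a smooth complete metric $J_\delta\asymp J_0$ on $B$ with nonnegative Ricci curvature.

The constants do not depend on $\delta$. So a subsequence of the $J_\delta$ converges smoothly on $B^\circ$ to a solution of (\ref{MA}) that satisfies (\ref{equiv}) and (\ref{C0}). This proves the first statement. The same interior estimates show that, in any region $|u|\ge c|w|^2$, the rescaled metric converges smoothly to the cone metric as $r\to\infty$.

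\section{Fractional D3-Branes and the Cascade}

The pair $\FF=(F_3,H_3)$ is a three-form on $B^\circ$ with values in the flat rank two bundle $\VV$ formed by the first cohomology of the tori (see for example \cite{DPS}). Equation (\ref{bianchi}) says that $\FF$ is closed. We give it the norm $|\FF|^2=\varrho$, with $L^2$ product $\langle\ ,\ \rangle$.

Let $\star$ act as $+1$ on imaginary self-dual and $-1$ on imaginary anti-self-dual $G_3$, and let $\FF^\pm$ be the two parts. The pairing $\FF\cdot\FF'=\langle\FF,\star\FF'\rangle$ is independent of the metric. It is half the intersection pairing of the corresponding four-form fluxes on the elliptic fourfold. A form $\FF$ is coclosed exactly when $\star\FF$ is closed.

\subsection{Supersymmetric Three-form Fluxes}

Following a device of Demailly \cite{Demailly}, we first push the branes to infinite distance by using the K\"ahler form
\begin{equation}
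J^\eta=J+\eta\sum_i\chi_i(u)\,\frac{i\,du\wedge d\bar u}{|u-u_i|^2},\qquad\eta>0 .
\end{equation}
Here $\chi_i$ is a bump function around $u_i$. We take its support small enough to miss the finitely many forms $\Xi$ and $\xi$ introduced below. The metric $J^\eta$ is complete on $B^\circ$.

Two standard facts then apply. The Laplacian on $\VV$-valued forms commutes with $J^\eta\wedge$ and preserves the Hodge type that the form has on the fourfold \cite[\S2]{Zucker}. On a complete manifold, an $L^2$ form annihilated by the Laplacian is closed and coclosed \cite{Gaffney}.

An imaginary self-dual $G_3$ has a primitive $(2,1)$ part, a $(0,3)$ part, and a nonprimitive $(1,2)$ part. On the fourfold these have types $(2,2)$, $(4,0)+(0,4)$ and $(3,1)+(1,3)$. We claim that \emph{if $\FF=\star\FF$ is closed and its last two parts are in $L^2$, then they vanish}. Such an $\FF$ is harmonic, so by the two facts these parts are separately closed. Let $e$ be the holomorphic section of $\VV\otimes\mathbb C$ given by $dx/y$, for which $|e|^2\propto a$.

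The $(4,0)$ part is $\beta\,\Omega\otimes e$, with $\beta$ holomorphic and $\int|\beta|^2a|\Omega|^2<\infty$. Being locally square integrable, $\beta$ extends across $D$. Now $a\ge c/(1+|w|^2)$, while the $|\Omega|^2$ volume of a shell is at least $c|w|^4$. The mean value inequality then forces $\beta\to0$ at infinity, so $\beta=0$.

The $(3,1)$ part is $J^\eta\wedge\omega\otimes e$ with $\omega$ a $(1,0)$-form. In three complex dimensions $J^\eta\wedge$ is injective on two-forms, so $\omega\otimes e$ is closed. In a local flat frame it is $(\tilde\omega,\tau\tilde\omega)$, where $\tilde\omega$ is proportional to $\omega$. Thus $d\tilde\omega=0$ and $d\tau\wedge\tilde\omega=0$. Since $\tau$ is not constant, $\tilde\omega$ is locally a function of $u$ times $du$. By (\ref{equiv}) every component of a level set of $u$ has infinite volume, so this form is in $L^2$ only if it vanishes. The claim follows.

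We can now correct any approximate solution. Let $\Xi$ be a smooth closed flux such that everything except its primitive $(2,1)$ part is in $L^2$. Let $\Pi$ be the orthogonal projection onto the $L^2$ closure of the differentials of compactly supported forms. Then
\begin{equation}
\Xi-2\Pi\Xi^-=\star\Xi+2(1-\Pi)\Xi^-
\end{equation}
is closed, by the left side, and coclosed, by the right side. It is therefore smooth, and its self-dual part
\begin{equation}
\hat\Xi=(\Xi-2\Pi\Xi^-)^+,\qquad \|\hat\Xi-\Xi\|\le3\|\Xi^-\|,
\label{hat}
\end{equation}
is closed. By the claim, $\hat\Xi$ is primitive of type $(2,1)$.

If $\xi$ is closed and compactly supported, then $\Pi\star\xi=0$, and so $\hat\xi=\xi_h^+$ with $\xi_h=(1-\Pi)\xi$. Closed $L^2$ forms pair to zero with the range of $\Pi$, and coclosed ones are orthogonal to it. For two such forms $\xi,\xi'$ it follows that
\begin{equation}
\hat\xi\cdot\xi'=\langle\hat\xi,\hat\xi'\rangle,\qquad
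\xi\cdot\xi=\|\hat\xi\|^2-\|\xi_h^-\|^2,\qquad
\xi\cdot\xi'=\xi_h\cdot\xi' .
\label{gram}
\end{equation}

\subsection{The Cascading Flux}

In family B we will take $\Xi=0$. In family A we build $\Xi$ from the Klebanov-Strassler flux $\Xi_{KS}$ on the double cover $v^2=u$, with constant axion-dilaton $\tau_0$ and periods $(M,M')$. This flux is smooth, odd under $v\to-v$, and of size $O(r^{-3})$ \cite{KS,NSW}. It is primitive of type $(2,1)$ for the Ricci-flat metric $J_{KS}=dd^c\KK_{KS}$.

Let $U\subset U'$ be nested topological discs in the $u$-plane that do not contain $\epsilon^2$, with $0$ and all the $u_i$ in the interior of $U$. Outside $U$ the monodromy is $-1$, so a $\VV$-valued form there is the same as an odd doublet on the cover.

Over $U'$ we contract the cover equivariantly onto $v=0$, using the lift $\dot w_j=-v\dot v\,\bar w_j/|w|^2$ of a contraction of the $v$-disc. At large radius the paths have length $O(r^{-1/2})$ and the flow has bounded differential. Being odd, $\Xi_{KS}$ pulls back to zero on $v=0$. The homotopy formula therefore gives $\Xi_{KS}=d\Theta$ over $U'$, with $\Theta$ odd and $|\Theta|\le Cr^{-7/2}$.

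Let $\chi(u)$ vanish on $U$ and equal one near and outside $\partial U'$, so that $|d\chi|\le Cr^{1/2}$. Define $\Xi=d(\chi\Theta)$ over $U'$ and $\Xi=\Xi_{KS}$ elsewhere. This form is closed, vanishes near the branes, and is $O(r^{-3})$.

We must check that its nonsupersymmetric parts are in $L^2$. Outside $U$ we have $J\asymp J_{KS}$, so these parts are bounded by
\begin{equation}
Cr^{-3}\big(\mathbf 1_{U'}+|\tau-\tau_0|+|J-J_{KS}|\big).
\label{defect}
\end{equation}
In a shell, an element $d^2v$ of the $v$-plane accounts for volume at most $Cr^3d^2v$. Since $\tau-\tau_0=O(|v|^{-2})$, the first two terms contribute $O(r^{-3})$ per shell to the squared norm.

For the last term, let $\ell_k$ be the eigenvalues of $J$ relative to $J_{KS}$, so that $\ell_1\ell_2\ell_3=|u|a$. Let $\zeta\ge0$ be a cutoff equal to one on the shell, with $|\Box_{KS}\zeta|\le Cr^{-2}$. By (\ref{C0}), $\KK-\KK_{KS}$ is bounded. Integrating by parts on the cover gives
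\begin{eqnarray}
\int\zeta\sum_k(\ell_k-1-\log\ell_k)&\le&\int(\KK-\KK_{KS})\,\Box_{KS}\zeta-\int\zeta\log(|u|a)\nonumber\\
&\le&Cr^4+Cr^3\log r .
\end{eqnarray}
The integrand on the left is nonnegative everywhere, and outside $U$ it is at least $c\,\zeta\,|J-J_{KS}|^2$. So the last term of (\ref{defect}) contributes $O(r^{-2})$ per shell. The sum over dyadic shells converges, and (\ref{hat}) applies with a bound independent of $\eta$.

\subsection{Periods}

By Poincar\'e duality, a period of $\FF$ over a compact three-cycle with coefficients in $\VV$ is a pairing $\FF\cdot\xi$, with $\xi$ closed and compactly supported. Suppose that on a finite-dimensional space of such forms
\begin{equation}
\|\hat\xi\|\ge c\|\xi\|\quad\text{uniformly in }\eta .
\label{lower}
\end{equation}
By the first equation of (\ref{gram}), we can then give these periods any values by adding a bounded multiple of some $\hat\xi$ to $\hat\Xi$.

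The resulting fluxes differ from $\Xi$ by forms whose $L^2$ norm is bounded independently of $\eta$. They obey an elliptic system, so as $\eta\to0$ a subsequence converges smoothly on $B^\circ$. The limit $\FF$ is closed, is primitive of type $(2,1)$ for the true metric $J$, has the prescribed periods, and satisfies $\FF-\Xi\in L^2$.

This flux has no five-brane source on $D$. Near a stack, use the duality frame in which it consists of D7-branes. Then $\Imm\tau\asymp a$, so (\ref{equiv}) and finiteness of the action imply that $H_3$ is locally in $L^2$ for the smooth metric $J_E$. There are logarithmic cutoffs around $D$ whose gradients tend to zero in $L^2$, so $H_3$ is closed across $D$. In particular its periods on small tubes around the branes vanish.

It remains to identify the cycles and verify (\ref{lower}).

\medskip\noindent\emph{Family A.} Let $U^\circ$ be $U$ with the $u_i$ removed. The space $B^\circ$ retracts onto $U^\circ\times S^2$ with one three-cell attached, which comes from the critical point $w=0$. Because the total monodromy is $-1$, we have $H_0(U^\circ;\VV)=0$, and $H_1(U^\circ;\VV)$ has dimension $2n-2$. The three-cycles are spanned by the products $H_1(U^\circ;\VV)\times S^2$ and by two cycles supported on
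\begin{equation}
Z_R=\{w=Re^{i\vartheta/2}\,\mathbf n:\ \mathbf n\in S^2,\ 0\le\vartheta\le2\pi\},\qquad R\text{ large}.
\end{equation}

On the cover, $Z_R$ is a two-sphere fibered over a path from $v$ to $-v$, and it can be deformed into the three-sphere of the deformed conifold. So the periods of $\Xi$ on it are $(M,M')$. The periods of $\FF-\Xi$ on $Z_R$ are independent of $R$. By scale invariance they are bounded by the $L^2$ norm of $\FF-\Xi$ on a shell, which tends to zero. Hence $\FF$ also has periods $(M,M')$.

The classes in $H_1(U^\circ;\VV)$ give two-cycles in the rational elliptic surface (\ref{curve}), orthogonal to its fiber. That surface has $b_2^+=1$, so their intersection form is negative semidefinite. By Poincar\'e duality on $U^\circ$, its null space consists of the $n$ small circles around the $u_i$. These give the tubes, on which the periods vanish. On a complement, of dimension $n-2$, the form is negative definite. Multiplying by $S^2\cdot S^2=-2$ makes $\xi\cdot\xi$ positive definite there, and the second equation of (\ref{gram}) gives (\ref{lower}).

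Thus every period that is not forced to vanish can be assigned at will, and flux quantization places no restriction on the curve. For six separate branes there are four periods besides $(M,M')$, matching the gauge fluxes on the two-spheres of the four D7-branes at weak coupling.

\medskip\noindent\emph{Family B.} We use the two-dimensional space of forms $\xi$ dual to the three-sphere at the tip, on which $\VV$ is trivial. They have $\xi\cdot\xi=0$, so (\ref{gram}) gives $\|\xi_h\|=\sqrt2\,\|\hat\xi\|$, and therefore
\[
|\xi\cdot\xi'|\le\sqrt2\,\|\hat\xi\|\,\|\xi'\| .
\]
To obtain (\ref{lower}) it is enough to find compact cycles that pair nondegenerately with these $\xi$.

Consider the copy of $\mathbb R^3$ given by $w_j=iy_j$ for $j=2,3,4$ and $w_1=(\epsilon^2+|y|^2)^{1/2}$. It meets the three-sphere once, transversally, at $y=0$. On it
\begin{equation}
u=(\epsilon^2+|y|^2)^{1/2}-y_2+\sum_j\lambda_jy_j^2
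\end{equation}
is positive, strictly convex and proper. Pick a regular value $b$ with $\epsilon+\epsilon^2\max\lambda_j<b<\min|u_i|$. The part with $u\le b$ is a ball that contains $y=0$, avoids $D$, and is bounded by a two-sphere in the fiber over $b$.

Let $U$ be a topological disc in $|u|\ge b$ that contains $b$ and all the $u_i$ but no critical value. The fibration is trivial over $U$, and again $H_0(U^\circ;\VV)=0$. So the two-sphere, with any coefficient in $\VV$, bounds a chain lying over $U^\circ$. This chain misses the tip, and together with the ball it forms the required cycle. The second statement of the result is proved.

\subsection{Five-form and Warp Factor}

The source $\varrho=|\FF|^2$ is smooth on $B^\circ$, locally integrable on $B$, and has bounded integral over each shell. Its integral up to radius $r$ is the five-form flux $N(r)$. In family B this converges to $\|\FF\|^2>0$.

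In family A we have $|\Xi|^2=(|\Xi^+|^2-|\Xi^-|^2)+2|\Xi^-|^2$. The first term is a density independent of the metric, and it agrees with the Klebanov-Strassler density up to an integrable error. The second term is integrable. On the cover the Klebanov-Strassler charge grows as $\frac3{2\pi}|M-\tau_0M'|^2\log r/\Imm\tau_0$, and the quotient carries half of it. Since $\FF-\Xi\in L^2$, the triangle inequality gives (\ref{Nasym}).

To solve (\ref{warp}) we return to the smooth metrics $J_\delta$. They are complete, have nonnegative Ricci curvature, and contain a region uniformly equivalent to an open cone. By Bishop-Gromov comparison, all their balls of radius $d$ have volume $\asymp d^6$. The estimate of Li and Yau \cite{LY} then bounds their positive Green's functions by $Cd^{-4}$, with $C$ independent of $\delta$.

A subsequence converges on $B^\circ$ to a Green's function $\GG$ for $J$ with the same bound. By dominated convergence,
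\begin{equation}
-\int\GG(x,x')\,\nabla^2\zeta(x)\,dV_x=\zeta(x')
\label{green}
\end{equation}
for compactly supported $\zeta$ that are smooth on $B$ or are smooth functions of $t$. We define
\begin{equation}
h(x)=\int\GG(x,x')\,\varrho(x')\,dV_{x'} .
\end{equation}
Distant shells are suppressed by $r^{-4}$, so the integral converges. It defines a positive smooth solution of (\ref{warp}) on $B^\circ$. By (\ref{green}), it has no additional D3-brane source on $D$.

For the asymptotics, rescale distances by a large radius $\rho$, and take any sequence of points $x'$ with $r(x')/\rho\to0$. Along a subsequence, $\rho^4\GG(\cdot,x')$ converges away from the branes to a harmonic function on the cone, bounded by $Cr^{-4}$. This function is locally bounded near $v=0$, so it extends across that locus. Separation of variables shows that it is a multiple of $r^{-4}$. Applying (\ref{green}) to a cutoff function of $t/\rho^2$ fixes the multiple to be $1/(4\mathrm{Vol}(L))$.

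Now let $x$ have radius $\rho$ and satisfy $|u|\ge c|w|^2$, and fix a small $\sigma>0$. The sources with $r(x')<\sigma\rho$ contribute
\[
\frac{N(\sigma\rho)}{4\,\mathrm{Vol}(L)\,\rho^4},
\]
with a relative error that vanishes as $\rho\to\infty$ and then $\sigma\to0$. The other sources contribute at most $C_\sigma\rho^{-4}$ times the largest integral of $\varrho$ over a shell beyond $\sigma\rho$. Here we bound $\varrho$ near $x$ by elliptic estimates for $\FF$. In both families this second contribution is $o(\rho^{-4}N(\rho))$, and $N(\sigma\rho)/N(\rho)\to1$. This proves (\ref{hasym}) and completes the construction.

As a check, take family A with $M'=0$ and $\tau_0=i/g_s$. Then $\mathrm{Vol}(L)=8\pi^3/27$, and $h\simeq\frac{81}8g_sM^2\alpha'^2r^{-4}\log r$, which is the warp factor of \cite{KT} in the Einstein frame. In family B, (\ref{hasym}) says that the geometry approaches $AdS_5\times L$ away from the branes.

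\section{Prospects}

We have obtained flavored throats in which localized seven-branes backreact exactly and which extend over all radii. Several questions are left open.

\begin{itemize}
\item In family B we control only the flux through the tip. Making the other periods integers should fix some of the coefficients in $B$ and $u$, as happens in compact models \cite{GKP}. We have not solved these conditions.

\item When the scales $\epsilon$, $u_1$ and $1/\lambda_j$ are widely separated, we expect the interior of family B to be a long throat in which the cascade slows at the rate found in \cite{Ouyang}. Our estimates are not uniform in this limit, so we have not derived that rate from the exact solution.

\item Other monodromies at infinity would allow different numbers of flavors. The cancellation of Section 3.3 holds whenever $\tau$ depends on a single holomorphic function. The missing ingredient is an approximate potential for the new asymptotic cone.

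\item We have omitted the higher-derivative couplings on the seven-branes, including their curvature-induced D3 charge. These should matter near the branes.

\item Equation (\ref{C0}) confines the K\"ahler potential between explicit barriers, which could serve as a starting point for a numerical solution. One could then study mesons and baryons with unquenched, unsmeared quarks.
\end{itemize}

\end{document}
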